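\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\lie}{{\mathfrak l}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\CT}{{\rm C^{\infty}_c}}
\newcommand{\Ltwo}{{\rm L}^2}
\newcommand{\mult}{[\pi_{\sigma|H}:{\bf 1}]}
\newcommand{\tvol}{\widetilde{\mathrm{vol}}\,}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}

\title[Equivariant heat asymptotics without resolution of singularities]{Equivariant heat asymptotics on compact homogeneous spaces without resolution of singularities}
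\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a connected semisimple Lie group with finite center acts transitively on a closed manifold and preserves a density. Paniagua-Taboada and Ramacher determined the short-time behavior of the heat trace of a strongly elliptic operator on a fixed $K$-type, using stationary phase and resolution of singularities. We give an elementary proof of their theorem from the Gaussian bounds for the group kernel. It removes the logarithm from the remainder, and expresses the leading coefficient by the principal symbol without any further hypothesis on the kernel.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a closed manifold $M$ of dimension $n$ on which a connected real semisimple Lie group $G$ with finite center acts transitively, preserving a density, and fix a maximal compact subgroup $K\subset G$. A strongly elliptic element $\Omega$ of the enveloping algebra generates a heat semigroup on $\Ltwo(M)$. The subject of this paper is the trace of its compression to a $K$-isotypic component at short times. Our aim is a simple proof of the asymptotic formula with remainder due to Paniagua-Taboada and Ramacher \cite[Theorem 4]{PR}.

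For the Laplacian on a compact quotient of $G/K$, heat asymptotics were obtained by Gangolli \cite{gangolli}. Wallach \cite{wallach} found the leading term for a general $K$-type and for lattices with torsion, and Donnelly \cite{donnelly79} gave a full expansion for compact quotients by properly discontinuous groups. For invariant operators and general compact group actions, the leading term goes back to Donnelly \cite{donnelly78} and to Br\"uning and Heintze \cite{BH}. Remainder estimates were proved by Ramacher \cite{ramacher}, who partially resolved the singularities of the critical sets of certain oscillatory integrals. The proof in \cite{PR} describes the heat operator as a pseudodifferential operator, converts its equivariant trace into integrals of this kind, and then invokes \cite{ramacher}. More recently, Ramacher and Wakatsuki \cite{RW} treated isotypic spectral asymptotics on arithmetic quotients by Fourier integral operators. Their operators are self-adjoint and commute with $K$, whereas neither property is required in \cite{PR} or here.

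To state the result, let $q$ be the order of $\Omega$, and $a_M$ its principal symbol as an operator on $M$. Write $\pi(f_t)$ for the heat operator, and $P_\sigma$ for the projector onto the isotypic component of an irreducible representation $\pi_\sigma$ of $K$ of dimension $d_\sigma$. Let $\kappa$ be the dimension of a principal $K$-orbit, $H$ a principal isotropy group, and $\Xi\subset T^\ast M$ the zero level of the momentum map. We show in Theorem \ref{thm:1} that
\[
\tr (P_\sigma\circ\pi(f_t)\circ P_\sigma)=\frac{d_\sigma\,\mult}{(2\pi)^{n-\kappa}\,t^{(n-\kappa)/q}}\int_{\Reg\Xi}e^{-a_M}\,d\nu+O\big(t^{-(n-\kappa-1)/q}\big),
\]
where $\nu$ is the $K$-invariant lift of the Liouville measure of $\Reg\Xi/K$. In \cite[Theorem 4]{PR} the leading coefficient is a $t$-dependent integral over a critical set, and the remainder carries an additional power of $\log t$. We recover that formula, without the logarithm, as Theorem \ref{thm:2}. The action is assumed to be isometric in \cite{PR}. We only use the invariant density, and thereby also cover $M=\Gamma\backslash G$, which has no $G$-invariant metric unless $G$ is compact.

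The proof rests on the observation that in this situation $K$ has no singular orbits. Once the factors of $G$ that act trivially are discarded, $M/K$ is the quotient of $G/K$ by a discrete group of isometries. This is an instance of Borel's density theorem \cite{borel,furstenberg}, see also \cite{witte}, and for compact $M$ it has a proof of a few lines. One can then follow the classical scheme of \cite{gangolli,wallach,donnelly79}: sum the kernel over the discrete group, and show that the identity dominates. What remains is the single number $\int_K f_t(k)\,dk$, which is evaluated by freezing coefficients and Duhamel's formula. Apart from textbook facts, we quote only the theorem of Langlands and Robinson which provides the kernel $f_t$ and its Gaussian bounds, and from which \cite{PR} also starts.

Section 2 contains the geometry of $M$, and Section 3 the estimates for $f_t$. They are combined in Section 4 to prove both forms of the asymptotic formula. Section 5 gives the application to Bochner-Laplace operators.

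\section{Compact homogeneous spaces and convolution operators}

Let $\g=\kk\oplus\p$ be the Cartan decomposition belonging to $K$, and $d=\dim G$. The Killing form, with its sign reversed on $\kk$, defines an inner product on $\g$ and a left-invariant metric on $G$. We put $|g|=\dist(e,g)$. The symmetric space $\X=G/K$, with origin $o$ and dimension $m=\dim\p$, carries the quotient metric, so that $\dist(o,go)\le|g|$. Recall that $(Y,k)\mapsto e^Yk$ is a diffeomorphism $\p\times K\to G$, and that $\X$ is simply connected, of nonpositive curvature, and of at most exponential volume growth \cite{helgason}. Haar measures of compact groups have mass one, and we normalize that of $G$ by $dg=dx\,dk$, where $dx$ is the Riemannian measure of $\X$.

We let $G$ act from the right. Thus $M=L\backslash G$ for a closed subgroup $L$, and the regular representation is $\pi(g)u(p)=u(pg)$. Since $G$ is unimodular and $M$ has an invariant density, $L$ is unimodular. \emph{In this section we assume that the kernel of the action is discrete.} The general case will be reduced to this one in Section 4.

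\begin{lemma}\label{lem:1}
The subgroup $H$ of those elements of $L$ which act trivially on $\X$ is open in $L$.
\end{lemma}

\begin{proof}
Let $\lie$ be the Lie algebra of $L$, put $r=\dim\lie$, and let $v$ span the line $\bigwedge^r\lie\subset\bigwedge^r\g$. By unimodularity, $\Ad(l)v=\pm v$ for $l\in L$. Hence $g\mapsto\|\Ad(g^{-1})v\|$ descends to the compact space $M$, and is bounded. For $Y\in\p$ the operator $\ad Y$ is symmetric, so $e^{s\ad Y}v$ can be bounded for $s\in\R$ only if it is constant. Therefore $\p$ normalizes $\lie$, and so does the ideal $\g'=\p+[\p,\p]$.

Write $\g=\g'\oplus\g''$, where $\g''\subset\kk$ is the complementary ideal. Then $\lie\cap\g'$ is an ideal of $\g$. The corresponding connected normal subgroup lies in $L$ and so acts trivially on $M$, whence $\lie\cap\g'=0$. It follows that $[\g',\lie]=0$, that is, $\lie\subset\g''$. The connected subgroup with Lie algebra $\g''$ is normal in $G$ and contained in $K$, so it acts trivially on $\X$. Thus $H$ contains the identity component of $L$.
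\end{proof}

The group $H$ is compact and normal in $L$, and the closed subgroup $L$ acts properly on $\X$. By the lemma, $\Gamma=L/H$ is a discrete group acting effectively and properly on $\X$, with compact quotient
\[
\Gamma\backslash\X=M/K.
\]
An element $h\in H$ lies in $K$ and acts trivially on $T_o\X=\p$, so that
\begin{equation}\label{eq:conj}
g^{-1}hg=k^{-1}hk\qquad\text{for } g=e^Yk,\ Y\in\p,\ k\in K.
\end{equation}
The isotropy group in $K$ of $p=Lg$ is $K_p=g^{-1}\{l\in L: lgo=go\}g$. The fixed point sets of the elements $\gamma\ne1$ of $\Gamma$ form a locally finite family of proper submanifolds of $\X$. If $go$ lies on none of them, then $K_p=g^{-1}Hg$. By \eqref{eq:conj}, $H$ is therefore a principal isotropy group, and since $\dim L=\dim H$,
\begin{equation}\label{eq:dim}
n-\kappa=(d-\dim H)-(\dim K-\dim H)=m.
\end{equation}
Moreover, the $\Gamma$-translates of a ball in $\X$ have bounded overlap, so a comparison of volumes gives
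\begin{equation}\label{eq:count}
\#\{\gamma\in\Gamma:\dist(o,\gamma o)\le R\}\le Ce^{cR}.
\end{equation}

Let $dl$ be the Haar measure on $L$ for which $H$ has mass one, and normalize the invariant density on $M$ by $dg=dl\,dM$. This has no effect on traces. As $\Gamma$ acts freely off a null set, $dM$ projects to the Riemannian measure of $\Gamma\backslash\X$. Let $F$ be a continuous function on $G$ which is $O(e^{-A\dist(o,go)})$ for every $A$. Unfolding the integral $\pi(F)u(Lg)=\int_GF(g^{-1}g')u(Lg')\,dg'$ shows that $\pi(F)$ has the kernel
\begin{equation}\label{eq:kernel}
(Lg,Lg')\longmapsto\int_LF(g^{-1}lg')\,dl.
\end{equation}
By \eqref{eq:count} this integral converges locally uniformly, so the kernel is continuous. The next lemma will control the part of it outside $H$.

\begin{lemma}\label{lem:2}
As $\tau\to0^+$,
\[
\int_{\Gamma\backslash\X}\sum_{\gamma\ne1}e^{-\dist(x,\gamma x)/\tau}\,dx=O(\tau).
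\]
\end{lemma}

\begin{proof}
It suffices to integrate over a closed ball $B$ about $o$, of radius $R\geq 1$, which maps onto $\Gamma\backslash\X$. If $\dist(o,\gamma o)\ge4R$, then $\dist(x,\gamma x)\ge\dist(o,\gamma o)/2$ on $B$. By \eqref{eq:count}, the sum of these terms is exponentially small. Only finitely many $\gamma\neq 1$ remain. If such a $\gamma$ has no fixed point, $\dist(x,\gamma x)$ has a positive minimum on $B$, and its term is again exponentially small. Otherwise use normal coordinates $x=\exp v$ at a fixed point. There $\gamma$ is an orthogonal map $T\ne1$, and nonpositive curvature gives
\[
\dist(x,\gamma x)\ge|Tv-v|\ge|\lambda(v)|
\]
for some linear form $\lambda\ne0$. The integral of $e^{-|\lambda(v)|/\tau}$ over a bounded set is $O(\tau)$.
\end{proof}

\section{Langlands kernels at short times}

This section concerns $G$ alone. Let $X_1,\dots,X_d$ be a basis of $\g$, and let $\Omega=\sum_{|\alpha|\le q}c_\alpha X^\alpha$, with complex coefficients, be strongly elliptic of order $q\ge2$. That is, its principal symbol $a(\xi)=\sum_{|\alpha|=q}c_\alpha(i\xi)^\alpha$ satisfies $\mathrm{Re}\,a(\xi)\ge c|\xi|^q$ on $\g^\ast$ for some $c>0$. From now on,
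\[
0<t\le1,\qquad \tau=t^{1/q}.
\]
We use the following theorem of Langlands and Robinson, see \cite{langlands}, \cite[Chapters I and III]{robinson} and \cite{ER}. \emph{There are smooth functions $f_t$ on $G$ such that, for every strongly continuous representation $\varrho$ of $G$ on a Banach space, the closure of $-d\varrho(\Omega)$ generates the strongly continuous semigroup $\varrho(f_t)=\int_Gf_t(g)\varrho(g)\,dg$. For each right-invariant differential operator $D$ of order $j$ there are $b,C>0$ with}
\[
|Df_t(g)|\le C\tau^{-d-j}e^{-b(|g|/\tau)^{q/(q-1)}}.
\]
We need two consequences. First, for every $A>0$,
\begin{equation}\label{eq:gauss}
|Df_t(g)|\le C_{A,D}\,\tau^{-d-j}e^{-A|g|/\tau}.
\end{equation}
Second, taking for $\varrho$ the right regular representation on $\mathrm C_0(G)$ and evaluating at $e$, we get for $w\in\CT(G)$
\begin{equation}\label{eq:heat}
\frac{d}{dt}\int_Gf_t\,w\,dg=-\int_Gf_t\,\Omega w\,dg,\qquad\lim_{t\to0}\int_Gf_t\,w\,dg=w(e),
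\end{equation}
where $\Omega$ acts as a left-invariant differential operator.

\begin{lemma}\label{lem:3}
Uniformly in $g\in G$ and $t$,
\[
\int_K|f_t(gk)|\,dk\le C\tau^{-m}e^{-\dist(o,go)/\tau},\qquad\int_K|k|\,|f_t(k)|\,dk\le C\tau^{1-m}.
\]
\end{lemma}

\begin{proof}
Since $K$ is a compact submanifold of dimension $d-m$, we have $\int_K(1+|k|/\tau)e^{-|k|/\tau}dk=O(\tau^{d-m})$. With \eqref{eq:gauss} this gives the second bound. For the first, we may assume that $g$ is a point of $gK$ nearest to $e$. Then $|k|=\dist(g,gk)\le2|gk|$, and hence $3|gk|\ge|k|+\dist(o,go)$. Now apply \eqref{eq:gauss} with $A=3$.
\end{proof}

Next we compare $f_t$ with the Euclidean heat kernel of $a$, on the Fourier side.

\begin{proposition}\label{prop:1}
Let $\psi:U\to\R^r$ be a submersion on an open neighborhood of $e$ with $\psi(e)=0$, and let $\beta\in\CT(U)$ satisfy $\beta(e)=1$. Put $a_\psi(\xi)=a(\xi\circ d\psi_e)$. Then, for every $N$ and all $\xi\in\R^r$,
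\[
\Big|\int_Ge^{i\psi(g)\cdot\xi}\beta(g)f_t(g)\,dg-e^{-ta_\psi(\xi)}\Big|\le C_N\,\tau\,(1+t|\xi|^q)^{-N}.
\]
The constants are uniform when $\psi$ and $\beta$ depend smoothly on a parameter in a compact set.
\end{proposition}

\begin{proof}
For $w\in\CT(U)$ set $I_t(w)=\int_Ge^{i\psi\cdot\xi}wf_t\,dg$. Let $V_1,\dots,V_r$ be the horizontal lifts to $U$ of the coordinate vector fields, so that $V_je^{i\psi\cdot\xi}=i\xi_je^{i\psi\cdot\xi}$. We integrate by parts with the $V_j$. By \eqref{eq:gauss}, a derivative costs a factor $\tau^{-1}$ if it falls on $f_t$, and a bounded factor otherwise. Thus
\[
|(\tau\xi)^\alpha I_t(w)|\le C_\alpha\int_{\supp w}(|w(g)|+\tau)\,\tau^{-d}e^{-|g|/\tau}dg.
\]
Since $|w(g)|\le|w(e)|+C|g|$, we obtain for every $N$
\begin{equation}\label{eq:I}
|I_t(w)|\le C_{N,w}\,(|w(e)|+\tau)(1+t|\xi|^q)^{-N}.
\end{equation}
Now $e^{-i\psi\cdot\xi}\,\Omega(e^{i\psi\cdot\xi}\beta)$ is a polynomial of degree $q$ in $\xi$, whose top degree part at $g=e$ is $a_\psi(\xi)$. It can therefore be written as
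\[
a_\psi(\xi)\beta+\sum_{|\alpha|\le q}\xi^\alpha w_\alpha,\qquad w_\alpha\in\CT(U),\quad w_\alpha(e)=0\ \text{ if }|\alpha|=q.
\]
By \eqref{eq:heat} and \eqref{eq:I}, the function $E_t=(\partial_t+a_\psi(\xi))I_t(\beta)=-\sum_\alpha\xi^\alpha I_t(w_\alpha)$ satisfies
\[
|E_t|\le C_N\,t^{1/q-1}(1+t|\xi|^q)^{-N}
\]
for every $N$. As $I_t(\beta)\to1$ for $t\to0$, Duhamel's formula reads
\[
I_t(\beta)-e^{-ta_\psi(\xi)}=\int_0^te^{-(t-s)a_\psi(\xi)}E_s\,ds.
\]
Because $d\psi_e$ is onto, $\mathrm{Re}\,a_\psi(\xi)\ge c'|\xi|^q$ with $c'>0$, and the exponential under the integral is $O((1+(t-s)|\xi|^q)^{-N})$. The estimate now follows from $(1+(t-s)|\xi|^q)(1+s|\xi|^q)\ge1+t|\xi|^q$ and $\int_0^ts^{1/q-1}ds=q\tau$. The data $\psi$ and $\beta$ enter the constants only through a compact set containing $\supp\beta$, and through bounds on $\supp\beta$ for finitely many derivatives of $\psi$, $\beta$ and the $V_j$. This gives the uniformity.
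\end{proof}

We identify $\p^\ast$ with the annihilator of $\kk$ in $\g^\ast$.

\begin{corollary}\label{cor:1}
One has $\displaystyle\int_Kf_t(k)\,dk=(2\pi\tau)^{-m}\int_{\p^\ast}e^{-a(\xi)}d\xi+O(\tau^{1-m})$.
\end{corollary}

\begin{proof}
Take $\psi(e^Yk)=Y$ and $\beta=\beta_0\circ\psi$, where $\beta_0\in\CT(\p)$ and $\beta_0(0)=1$. We have $dg=J(Y)\,dY\,dk$ with $J$ smooth and $J(0)=1$. The integral in Proposition \ref{prop:1} is then the Fourier transform of $\beta_0(Y)J(Y)\int_Kf_t(e^Yk)\,dk$. Apply Fourier inversion at $Y=0$.
\end{proof}

\section{Equivariant heat traces}

We now allow the action of $G$ on $M$ to have an arbitrary kernel. For $\sigma\in\widehat K$, let $(\pi_\sigma,V_\sigma)$ be a representative, $d_\sigma$ its dimension and $\chi_\sigma$ its character, so that $P_\sigma=d_\sigma\int_K\overline{\chi_\sigma(k)}\pi(k)\,dk$. If $H\subset K$ is a principal isotropy group, then $\mult=\int_H\overline{\chi_\sigma(h)}\,dh$ is the dimension of the space of $H$-fixed vectors in $V_\sigma$.

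Write $X_p=\frac d{ds}pe^{sX}|_{s=0}$ for $X\in\g$. The principal symbol of the differential operator $d\pi(\Omega)$ at $\eta\in T^\ast_pM$ is
\[
a_M(\eta)=a\big(X\mapsto\eta(X_p)\big).
\]
The zero level $\Xi\subset T^\ast M$ of the momentum map of $K$ has as its fiber $\Xi_p$ the annihilator of $T_p(pK)$. Let $M_0$ be the union of the principal orbits, and $\Reg\Xi$ the part of $\Xi$ over $M_0$. Then $\Reg\Xi/K=T^\ast(M_0/K)$. We denote by $\nu$ the unique $K$-invariant measure on $\Reg\Xi$ that projects to the Liouville measure, and set
\[
\tvol(\Xi/K)=\int_{\Reg\Xi}e^{-a_M}\,d\nu.
\]

\begin{theorem}\label{thm:1}
Let $G$ be a connected real semisimple Lie group with finite center, acting transitively on a closed $n$-dimensional manifold $M$ and preserving a density. Let $f_t$ be the Langlands kernel of a strongly elliptic operator of order $q$, and $\sigma\in\widehat K$. Then $P_\sigma\circ\pi(f_t)\circ P_\sigma$ is of trace class, and as $t\to0^+$
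\[
\tr(P_\sigma\circ\pi(f_t)\circ P_\sigma)=\frac{d_\sigma\,\mult}{(2\pi)^{n-\kappa}\,t^{(n-\kappa)/q}}\,\tvol(\Xi/K)+O\big(t^{-(n-\kappa-1)/q}\big),
\]
where $\kappa$ is the dimension of a principal $K$-orbit. If the action has discrete kernel, then $n-\kappa=\dim G/K$ and
\begin{equation}\label{eq:vol}
\tvol(\Xi/K)=\vol(\Gamma\backslash\X)\int_{\p^\ast}e^{-a(\xi)}\,d\xi.
\end{equation}
\end{theorem}

\begin{proof}
Assume first that the kernel is discrete, so that Section 2 applies. We have $\pi(f_t)P_\sigma=\pi(F_t)$, where
\[
F_t(g)=d_\sigma\int_Kf_t(gk)\chi_\sigma(k)\,dk.
\]
By \eqref{eq:kernel}, both factors of $\pi(F_t)=\pi(f_{t/2})\pi(F_{t/2})$ have continuous kernels, and are in particular Hilbert-Schmidt. So $\pi(F_t)$ is of trace class, and its trace is the integral of its continuous kernel over the diagonal. As $P_\sigma^2=P_\sigma$,
\begin{equation}\label{eq:trace}
\tr(P_\sigma\circ\pi(f_t)\circ P_\sigma)=\tr\pi(F_t)=\int_M\int_LF_t(g^{-1}lg)\,dl\,dM(Lg).
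\end{equation}
If $l\in L$ has image $\gamma\in\Gamma$, and $x=go$, Lemma \ref{lem:3} gives
\[
|F_t(g^{-1}lg)|\le C\tau^{-m}e^{-\dist(x,\gamma x)/\tau}.
\]
By Lemma \ref{lem:2}, the elements $l\notin H$ contribute $O(\tau^{1-m})$ to \eqref{eq:trace}. On the other hand, $\chi_\sigma(h^{-1}k)=\overline{\chi_\sigma(h)}+O(|k|)$ for $h,k\in K$. Hence Lemma \ref{lem:3} yields, uniformly in $h\in K$,
\[
F_t(h)=d_\sigma\int_Kf_t(k)\chi_\sigma(h^{-1}k)\,dk=d_\sigma\overline{\chi_\sigma(h)}\int_Kf_t(k)\,dk+O(\tau^{1-m}).
\]
For $l\in H$, the element $g^{-1}lg$ is conjugate to $l$ within $K$ by \eqref{eq:conj}. Integrating over $H$ and $M$, we conclude that
\[
\tr(P_\sigma\circ\pi(f_t)\circ P_\sigma)=d_\sigma\,\mult\,\vol(\Gamma\backslash\X)\int_Kf_t(k)\,dk+O(\tau^{1-m}).
\]
In view of Corollary \ref{cor:1} and \eqref{eq:dim}, it remains to check \eqref{eq:vol}. By Lemma \ref{lem:1} and \eqref{eq:conj}, the kernel of the surjection $\g\ni X\mapsto X_p\in T_pM$ lies in $\kk$ for every $p$. Its transpose therefore identifies $\Xi_p$ with $\p^\ast$, and $a_M$ with $a$. The measure $dM\,d\xi$ on $M\times\p^\ast$ is $K$-invariant. It projects to the Liouville measure because $dM$ projects to the Riemannian measure of $\Gamma\backslash\X$. Thus
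\begin{equation}\label{eq:Xi}
\Xi\simeq M\times\p^\ast,\qquad d\nu=dM\,d\xi,
\end{equation}
which proves \eqref{eq:vol}.

In general, let $Z$ be the identity component of the kernel. Then $G/Z$ is semisimple with finite center, it acts with discrete kernel, and the image of $K$ is a maximal compact subgroup. The image of $\Omega$ is strongly elliptic, its symbol being a restriction of $a$. It defines the same operator on $M$, and hence the same semigroup. The quantities $\kappa$, $\Xi$, $\nu$ and $a_M$ are also unchanged. If $\pi_\sigma$ is trivial on $K\cap Z$, the assertion is thus the one just proved, applied to $G/Z$. If not, then by irreducibility the normal subgroup $K\cap Z$ fixes no nonzero vector of $V_\sigma$. Since it acts trivially on $M$ and lies in $H$, both $P_\sigma$ and $\mult$ vanish.
\end{proof}

We next bring the leading term into the form given in \cite{PR}, whose notation we adapt to right actions. Take a finite atlas $(W_\iota,\varphi_\iota)$ of $M$ with a subordinate partition of unity $\alpha_\iota$, functions $\alpha'_\iota\in\CT(W_\iota)$ equal to $1$ near $\supp\alpha_\iota$, and $\beta\in\CT(G)$ equal to $1$ near $e$. Write covectors over $W_\iota$ as $\eta=(p,\xi)$ with $\xi\in\R^n$, and put
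\begin{align*}
\Phi_\iota(p,\xi,k_1,k)&=(\varphi_\iota(pk_1k)-\varphi_\iota(p))\cdot\xi,\\
b^\iota_{f_t}(p,\xi;k_1,k)&=\int_Ge^{i(\varphi_\iota(pk_1gk)-\varphi_\iota(pk_1k))\cdot\xi}\,\alpha'_\iota(pk_1gk)\,\beta(g)f_t(g)\,dg,\\
\Reg\mathcal C&=\{(\eta,k_1,k)\in\Reg\Xi\times K\times K:\ \eta\, k_1k=\eta\}.
\end{align*}
The last set is the regular part of the critical set of the $\Phi_\iota$. (Admitting all covectors in $\Xi$ of principal isotropy type would only add a null set, by \eqref{eq:Xi}.) Let $d\mu$ be the density on $\Reg\mathcal C$ obtained by dividing the ambient density $d\varphi_\iota\,d\xi\,dk_1\,dk$ by the density $|\det\Phi_\iota''|^{1/2}$ which the Hessian defines on the normal bundle. In \cite{PR} it is written $j_\iota\,d(\Reg\mathcal C)/|\det\Phi''_{\iota\iota}|_N|^{1/2}$, where $d\varphi_\iota=j_\iota\,dM$.

\begin{theorem}\label{thm:2}
Under the hypotheses of Theorem \ref{thm:1},
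\begin{align*}
\tr(P_\sigma\circ\pi(f_t)\circ P_\sigma)={}&\frac{d_\sigma^2}{(2\pi)^{n-\kappa}\,t^{(n-\kappa)/q}}\sum_\iota\int_{\Reg\mathcal C}\alpha_\iota(p)\,b^\iota_{f_t}(p,\xi/t^{1/q};k_1,k)\\
&\cdot\overline{\chi_\sigma(k_1)\chi_\sigma(k)}\,d\mu+O\big(t^{-(n-\kappa-1)/q}\big).
\end{align*}
\end{theorem}

\begin{proof}
Call the sum over $\iota$ on the right $S_t$. By Theorem \ref{thm:1}, we have to show that
\begin{equation}\label{eq:S}
S_t=d_\sigma^{-1}\,\mult\,\tvol(\Xi/K)+O(\tau).
\end{equation}
Use $h=k_1k$ as a variable in place of $k_1$. A principal isotropy group $K_p$ acts trivially on $\Xi_p$, so $\Reg\mathcal C$ is described by $\eta\in\Reg\Xi$, $h\in K_p$, $k\in K$.

We first compute $d\mu$; compare \cite[Lemma 7]{CR}. Choose a $K$-invariant metric on $M$, and a bi-invariant metric of volume one on $K$. Since $M_0\to M_0/K$ is a Riemannian submersion, $d\nu$ is the product of the Riemannian measures of $M$ and $\Xi_p$, divided by $\vol(pK)$. A transversal to $\Reg\mathcal C$ is given by $(\eta+\eta',he^Y)$, where $\eta'\in T_p^\ast M$ is orthogonal to $\Xi_p$, and $Y\in\kk$ to the Lie algebra of $K_p$. On it the phase equals $(\varphi_\iota(pe^Y)-\varphi_\iota(p))\cdot(\xi+\xi')$, with Hessian
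\[
\begin{pmatrix}0&Q\\ {}^tQ&\ast\end{pmatrix},\qquad Q(\eta',Y)=\eta'(Y_p).
\]
So $|\det\Phi''_\iota|^{1/2}=|\det Q|$ is the constant Jacobian of the orbit map $K_p\backslash K\to pK$, which is $\vol(pK)\vol(K_p)$. Consequently $d\mu=d\nu(\eta)\,dh\,dk$, with $dh$ the normalized Haar measure of $K_p$.

Next let $(\eta,k_1,k)\in\Reg\mathcal C$ with $p\in\supp\alpha_\iota$. Apply Proposition \ref{prop:1} with the cut-off $\alpha'_\iota(pk_1gk)\beta(g)$ and the map $\psi(g)=\varphi_\iota(pk_1gk)-\varphi_\iota(p)$, which is a submersion by transitivity. Here $a_\psi(\xi)=a_M(\eta k^{-1})$, and the parameters $(p,k_1,k)$ stay in the compact set where $p\in\supp\alpha_\iota$ and $pk_1k=p$. Hence, uniformly,
\[
b^\iota_{f_t}(p,\xi/\tau;k_1,k)=e^{-a_M(\eta k^{-1})}+O\big(\tau(1+|\xi|)^{-n-1}\big).
\]
By \eqref{eq:Xi}, applied to $G/Z$, the error integrates to $O(\tau)$. Summing over $\iota$, and substituting $\eta k$ for $\eta$ and $k^{-1}hk$ for $h$, we get
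\[
S_t=\int_{\Reg\Xi}e^{-a_M(\eta)}\int_{K_p}\int_K\overline{\chi_\sigma(k^{-1}h)\chi_\sigma(k)}\,dk\,dh\,d\nu(\eta)+O(\tau).
\]
By Schur orthogonality the innermost integral is $\overline{\chi_\sigma(h)}/d_\sigma$, and \eqref{eq:S} follows.
\end{proof}

\begin{remark}
A leading coefficient independent of $t$ is obtained in \cite[Corollary 4]{PR} under the assumption that $f_t$ has an expansion near $e$ with first term $c_0(g)\tau^{-d}e^{-b(|g|/\tau)^{q/(q-1)}}$. In that case $\tau^df_t(e^{\tau X})$ tends to $c_0(e)e^{-b\|X\|^{q/(q-1)}}$, and the Gaussian volume of \cite{PR} is formed with the Fourier transform of this limit. (In the formula for $\hat{\mathcal F}_\iota$ given there, $|e^X|$ and the Haar density have to be read as their scaling limits, namely $\|X\|$ and Lebesgue measure.) By \eqref{eq:gauss}, dominated convergence, and Proposition \ref{prop:1} with $\psi=\exp^{-1}$, this Fourier transform is $e^{-a}$. The factor in front of the volume is $d_\sigma^2$ times the mean of $\overline{\chi_\sigma(k_1)\chi_\sigma(k)}$ over the set where $k_1k\in H$, which we have just seen to be $d_\sigma\mult$. So Theorem \ref{thm:1} contains that corollary, and does not need its assumption.
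\end{remark}

\section{Bochner-Laplace operators on compact locally symmetric spaces}

Finally, let $\Gamma\subset G$ be a torsion-free uniform lattice, and $M=\Gamma\backslash G$. The square integrable sections of the bundle $E_\sigma=\Gamma\backslash(G\times V_\sigma)/K$ over $\Gamma\backslash\X$ form the space $(\Ltwo(M)\otimes V_\sigma)^K$. Let $\{X_i\}$ and $\{Y_j\}$ be orthonormal bases of $\p$ and $\kk$. On this space, $-\sum X_i^2$ acts as the Bochner-Laplace operator $\Delta_\sigma$ of the canonical connection, and $-\sum Y_j^2$ as the Casimir eigenvalue $\lambda_\sigma$; see \cite[Proposition 1.1]{miatello}. We recover \cite[Theorem 5]{PR} with its constant evaluated.

\begin{corollary}
With $m=\dim G/K$, one has as $t\to0^+$
\[
\tr e^{-t\Delta_\sigma}=\frac{e^{t\lambda_\sigma}\,d_\sigma\vol(\Gamma\backslash G/K)}{(4\pi t)^{m/2}}+O\big(t^{-(m-1)/2}\big).
\]
\end{corollary}

\begin{proof}
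The operator $\Omega=-\sum X_i^2-\sum Y_j^2$ commutes with $K$, and $a(\xi)=|\xi|^2$. If $\sigma^\vee$ is the contragredient of $\sigma$, the $\sigma^\vee$-isotypic component of $\Ltwo(M)$ is $V_\sigma^\ast\otimes(\Ltwo(M)\otimes V_\sigma)^K$, and $\Omega$ acts on the second factor as $\Delta_\sigma+\lambda_\sigma$. Hence
\[
\tr(P_{\sigma^\vee}\circ\pi(f_t)\circ P_{\sigma^\vee})=d_\sigma\,e^{-t\lambda_\sigma}\tr e^{-t\Delta_\sigma}.
\]
The group $H\subset\Gamma\cap K$ is finite, hence trivial, so the multiplicity in Theorem \ref{thm:1} is $d_\sigma$. By \eqref{eq:vol}, $\tvol(\Xi/K)=\pi^{m/2}\vol(\Gamma\backslash\X)$, and the assertion follows.
\end{proof}

This agrees with the first term of the classical heat expansion for Laplace type operators \cite[Chapter 2]{BGV}, which gives an independent check of the constant in Theorem \ref{thm:1}.

\end{document}
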